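\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\title{Boundedness of finite orbits on proper varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{ques}{Question}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}
\maketitle

Suppose that $f:X\to X$ is an endomorphism of an algebraic variety over a
field $K$. One calls $P\in X(\overline K)$ \emph{$f$-preperiodic} if its orbit
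$\{P,f(P),f^2(P),\ldots\}$ is finite. Such an orbit consists of a cycle and a
tail leading into it, and the length of the tail is the \emph{preperiod} of
$P$. Fakhruddin \cite[Theorem 1]{fak} proved that the cycles in $X(K)$ have
bounded length when $X$ is proper and $K$ is finitely generated of
characteristic zero. We prove, with no further hypothesis on $X$ or $f$, that
the tails are bounded too. More generally, we bound the finite orbits of points
of bounded degree under any finitely generated monoid of endomorphisms.

For multiplication by $m\geq 2$ on an abelian variety, the periodic points are
the torsion points of order prime to $m$, whereas every torsion point is
preperiodic. So our statement is the one that corresponds to the finiteness of
the whole torsion subgroup. Specialization alone does not give it, because a
ramified map can have long tails inside one residue class. The new ingredient
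is geometric: in characteristic zero, the fixed locus of a surjective
endomorphism of a normal proper variety is open in its own inverse image
(Theorem \ref{thm:geom}).

\section{Finitely generated fields}

\begin{thm}\label{thm:main}
Let $K$ be a finitely generated field of characteristic zero, $X$ a proper
$K$-scheme and $f:X\to X$ a $K$-morphism. For every $B\geq 1$ there are
integers $a\geq 0$ and $b\geq 1$ such that
\[ f^{a+b}(P)=f^a(P) \]
for all $f$-preperiodic points $P\in X(\overline K)$ with $[K(P):K]\leq B$.
\end{thm}

For polarized maps over number fields this goes back to Northcott
\cite{northcott}, and \'etale maps of smooth varieties were treated by Bell,
Ghioca and Tucker \cite{bgt}. Explicit bounds for \emph{periods} were given by
Hutz \cite{hutz} and Huang \cite{huang}, and Whang \cite{whang} bounded the
finite orbits on which a set of endomorphisms acts by permutations. Once the
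periods are bounded, the problem is related to the \emph{preimages question} of
Matsuzawa, Meng, Shibata and Zhang \cite[Question 8.4(1)]{mmsz}. This asks
whether the sets $f^{-n}(Y)(K)$ stabilize, when $f$ is a surjective
endomorphism of a projective variety over a number field and $Y$ is an
invariant closed subscheme. The answer is known to be positive if $f$ is
\'etale \cite{bms}, if $Y$ is finite \cite{ms}, or if $X=(\mathbf P^1)^n$
\cite{ms,zhong}. Theorem \ref{thm:main} gives a positive answer for all $X$ and
$f$ whenever $f$ has finite order on $Y$.

\begin{rem}
We obtain no improvement in positive characteristic, where \cite{fak} bounds
only the prime to $p$ parts of the periods. The obstruction to our method is
described at the end of the paper.
\end{rem}

The theorem is a consequence of its $p$-adic version, Theorem \ref{thm:padic}
below.

\begin{proof}[Proof of Theorem \ref{thm:main}]
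Extend $X$ to a proper scheme, and $f$ to an endomorphism of it, over a
finitely generated ring $\Lambda$ with quotient field $K$. By Cassels' theorem
\cite{cassels} there are a prime $p$ and an embedding $K\to\Q_p$ which maps
$\Lambda$ into $\Z_p$. Extend it to algebraic closures. As $\Q_p$ has only
finitely many extensions of degree at most $B$, all the points in question
become rational over a single finite extension of $\Q_p$. Now apply Theorem
\ref{thm:padic} over that extension.
\end{proof}

\begin{rem}
The periods of \emph{integral} points are bounded even when $X$ is not proper
\cite{fak,whang}, but the preperiods need not be (compare \cite[\S 6.1]{bms}).
Under the map $(x,y)\mapsto(x^2-xy,xy)$ of $\mathbf A^2_{\Z}$ the $i$-th
iterate of $(n,1)$ has the form $((n-i)y_i,y_i)$ with $y_i\neq0$ for $i\leq n$,
and the next iterate is the origin. So $(n,1)$ has preperiod $n+1$.
\end{rem}

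\begin{cor}\label{cor:dense}
Let $f$ be a surjective endomorphism of a proper variety $X$ over a finitely
generated field $K$ of characteristic zero. If the $f$-preperiodic points of
degree at most $B$ over $K$ are Zariski dense, then $f$ is an automorphism of
finite order.
\end{cor}
\begin{proof}
We have $f^b\circ f^a=f^a$ on a dense set, hence on $X$, and $f^a$ is
surjective.
\end{proof}

For maps of projective varieties over number fields with first dynamical degree
greater than $1$, this non-density is predicted by conjectures of Shibata
\cite[Proposition 8.1]{shibata} and of \cite{mmsz}. Those papers verify it for
several classes of varieties, among them surfaces, abelian varieties and Mori
dream spaces.

Since Theorem \ref{thm:main} applies to every morphism, one can pass from one
map to several.

\begin{thm}\label{thm:monoid}
Let $K$, $X$ and $B$ be as in Theorem \ref{thm:main} and let $\Gamma$ be a
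finitely generated monoid of $K$-endomorphisms of $X$. Then the finite
$\Gamma$-orbits of points of degree at most $B$ over $K$ have bounded
cardinality.
\end{thm}

Indeed, let $Z\subset X_{\overline K}$ be the closure of the set of points of
degree at most $B$ with finite $\Gamma$-orbit. It is stable under $\Gamma$, and
by Theorem \ref{thm:main} each element of $\Gamma$ has only finitely many
distinct iterates on $Z$. So it suffices to apply the following lemma to the
monoid induced on $Z$. It is an analogue of the theorem of McNaughton and
Zalcstein \cite{mz} on matrices.

\begin{lem}
Let $Z$ be a reduced proper scheme over an algebraically closed field of
characteristic zero and $\Gamma$ a monoid of endomorphisms of $Z$ generated by
a finite set $S$. If every element of $\Gamma$ has finitely many distinct
iterates, then $\Gamma$ is finite.
\end{lem}
\begin{proof}
We use induction on $d=\dim Z$, starting with the empty scheme. Let
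$Z_1,\ldots,Z_r$ be the components of dimension $d$ and $Y$ the union of the
other components. Call a surjective map $Z_i\to Z_j$ induced by an element of
$\Gamma$ an \emph{arrow}. Every arrow is a composite of arrows induced by
elements of $S$, and an arrow $Z_i\to Z_i$ is an automorphism of finite order.
Say that $Z_i$ and $Z_j$ are equivalent if there are arrows between them in
both directions. The arrows within one equivalence class then form a finitely
generated groupoid, whose vertex groups are finitely generated torsion groups.
These groups are finite, because in characteristic zero a finitely generated
group of automorphisms of a variety has a torsion free subgroup of finite index
\cite{bl}. A chain of arrows changes class fewer than $r$ times, so there are
only finitely many arrows.

Let $Y'$ be the union of $Y$, the $s(Y)$, and those $s(Z_i)$ which have
dimension less than $d$, for $s\in S$. Let $Z'$ be the union of $Y'$ and the
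sets $\alpha(Y'\cap Z_i)$, for all arrows $\alpha:Z_i\to Z_j$. This is a closed
set of dimension less than $d$. It is stable under each $s\in S$, since
$s(Y)\subset Y'$ and, for each $j$, either $s|_{Z_j}$ is an arrow or
$s(Z_j)\subset Y'$. By induction $\Gamma$ induces finitely many maps on $Z'$,
and in particular on $Y$. Finally, the restriction of an element of $\Gamma$ to
$Z_i$ is either an arrow or of the form $\gamma s\alpha$, where
$\gamma\in\Gamma$, $s\in S$, $\alpha$ is an arrow and $s\alpha(Z_i)\subset Z'$.
There are finitely many such maps.
\end{proof}

\section{$p$-adic fields}

\begin{thm}\label{thm:padic}
Let $K$ be a finite extension of $\Q_p$ with ring of integers $\cO$, let $\cX$
be a proper $\cO$-scheme and let $f:\cX\to\cX$ be an $\cO$-morphism. Then the
orbits of the $f$-preperiodic points of $\cX(K)$ have bounded cardinality.
\end{thm}

Under these hypotheses the periods of the periodic points of $\cX(K)$ are
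bounded, by \cite[Theorem 2]{fak}. What has to be excluded is that long tails
come arbitrarily close to the cycles, and for this the following is enough. It
will be proved in \S 3.

\begin{thm}\label{thm:geom}
Let $X$ be a proper scheme over an algebraically closed field of characteristic
zero, $f:X\to X$ a morphism and $F\subset X$ the closed set of fixed points.
Put $F_n=f^{-n}(F)$. \\
(i) For some $n\geq1$ the closure of $F_n\setminus F_{n-1}$ does not meet
$F$.\\
(ii) If $X$ is a normal variety and $f$ is surjective then one may take $n=1$,
that is, $F$ is open in $f^{-1}(F)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:padic}]
Replacing $f$ by $f^N$ reduces the size of an orbit by a factor of at most $N$.
So by the bound on periods we may assume that all periodic points in
$\cX(K)=\cX(\cO)$ are fixed. Define $F$ and $F_n$ in the generic fibre. Taking
closures commutes with extension of the ground field, so by Theorem
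\ref{thm:geom} there is an $n$ for which the closure $T$ of
$F_n\setminus F_{n-1}$ in the generic fibre does not meet $F$.

Let $\mathcal T$ and $\mathcal F$ be the closures of $T$ and $F$ in $\cX$, and
let $\varpi$ be a uniformizer. The scheme $\mathcal T\cap\mathcal F$ has empty
generic fibre, so it is killed by $\varpi^{m-1}$ for some $m\geq1$. Hence no
point of $T(K)$ is congruent modulo $\varpi^m$ to a point of $F(K)$.

Let $q$ be the cardinality of the finite set $\cX(\cO/\varpi^m)$. Let $P$ be a
preperiodic point of preperiod $l$, and let $Q=f^l(P)\in F(K)$. The orbit of
$P$ modulo $\varpi^m$ ends at the reduction of $Q$, and it must get there
within $q$ steps. If $l\geq n+q$, then $f^{l-n}(P)$ is a point of $T(K)$
congruent to $Q$, which is impossible. So $l<n+q$.
\end{proof}

\begin{rems}
(1) Unlike the bound for the periods in \cite[Theorem 2]{fak}, the bound here
has to depend on $f$. Let $p$ be odd, $c=p^{2^r}$ and $f(x)=x^2-cx$ on
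$\mathbf P^1_{\Z_p}$. Starting from $x_0=c$, Hensel's lemma gives
$x_j\in p^{2^{r-j}}(1+p\Z_p)$ with $f(x_j)=x_{j-1}$ for $1\leq j\leq r$. The
point $x_r$ has preperiod $r+1$.
(2) The same example, with $c$ as a second coordinate, shows that Theorems
\ref{thm:padic} and \ref{thm:geom} fail for the finite map
$(c,x)\mapsto(c,x^2-cx)$ of $\mathbf A^2$, even for integral points. Thus
Theorem \ref{thm:geom} is not a local statement.
(3) Counting residue classes in this way is also the method of \cite{bms} and
\cite{ms}. It cannot work for all invariant subvarieties, since the preimages
question has a negative answer over $p$-adic fields \cite[\S 6.2]{bms}.
\end{rems}

\section{Algebraically closed fields}

We now work over an algebraically closed field $k$ of characteristic zero.
Varieties and curves are integral, and curves in a variety are closed.

The idea of the proof of Theorem \ref{thm:geom} is as follows. A counterexample
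gives distinct curves $C_0,C_1,\ldots$ through one point $y$, with $C_0$
pointwise fixed and $f(C_{n+1})=C_n$. By induction on the dimension we may take
them to be Zariski dense. Suppose that the variety is smooth and projective.
The ramification divisor $R\sim K_X-f^*K_X$ has degree zero on $C_0$. As $f_*$
is injective on numerical classes, each $C_n$ is numerically proportional to
$C_0$, so $R$ has degree zero on $C_n$ too. Some $C_n$ is not contained in $R$,
hence is disjoint from it. So $f$ is \'etale at $y$, which is absurd.

The induction, however, passes through varieties with arbitrary singularities.
We therefore need a substitute for intersection numbers with Weil divisors.

Let $Z$ be a normal proper variety of dimension $d\geq2$. By a \emph{divisor}
we mean a Weil divisor with rational coefficients. Fix a birational morphism
$\pi:\tilde Z\to Z$ with $\tilde Z$ smooth and projective, and a closed set
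$\Sigma\neq Z$ outside which $\pi$ is an isomorphism. Write $D\equiv0$ if
$D=\pi_*L$ with $L$ numerically trivial, and let $V$ be the space of divisors
modulo $\equiv$. It is a quotient of $NS(\tilde Z)_{\Q}$, so it has finite
dimension.

Let $g:Z\to Z$ be surjective. For a prime divisor $G$, let $g^*G$ be the sum of
the prime divisors mapping onto $G$, counted with their ramification indices,
and extend by linearity. Then $g_*g^*D=(\deg g)D$ and
$\Supp g^*D\subset g^{-1}(\Supp D)$. If $g$ is finite this is the usual
pullback.

\begin{lem}\label{lem:V}
The map $g^*$ induces a bijection of $V$, and $(g^m)^*=(g^*)^m$ on $V$.
\end{lem}
\begin{proof}
Choose a birational morphism $\sigma:\tilde Z'\to\tilde Z$, with $\tilde Z'$
smooth and projective, such that $\tilde g=\pi^{-1}g\pi\sigma$ is a morphism.
Then $g_*\pi_*L=\pi_*\tilde g_*\sigma^*L$. If $L$ is numerically trivial then
so is $\tilde g_*\sigma^*L$, by the projection formula. Hence $g_*$ acts on
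$V$. It is surjective because $g_*g^*=\deg g$, so it is bijective, and $g^*$
induces $(\deg g)g_*^{-1}$.
\end{proof}

Call a curve $C\subset Z$ \emph{admissible} if every divisor is $\Q$-Cartier at
its generic point $\eta$. This holds, for instance, if $C\not\subset\Sigma$.
Let $\tilde C$ be the normalization of an admissible curve $C$, and let $D$ be
a divisor with integer coefficients such that $\eta\notin\Supp D$. For a closed
point $z\in\tilde C$ lying over $x\in C$ put
\[
\lambda_z(D)=\inf\Bigl\{\frac{\ord_z(s|_C)}{m}\ \Big|\ m\geq1,\
s\in\cO_Z(mD)_x\Bigr\}.
\]
This makes sense because $\cO_Z(mD)_x\subset\cO_{Z,\eta}$. Both $\cO_Z(D)_x$
and $\cO_Z(-D)_x$ contain units of $\cO_{Z,\eta}$. If $t\in\cO_Z(-D)_x$ is such
a unit then $st^m\in\cO_{Z,x}$ for all $s$ as above. So $\lambda_z(D)$ is
finite, and it vanishes if $x\notin\Supp D$. We define
\[ \ip DC=-\sum_z\lambda_z(D)\in\mathbf R . \]

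Taking powers and products of sections shows that $\lambda_z(aD)=a\lambda_z(D)$
for positive integers $a$, and that $\lambda_z$ is subadditive. If $u$ is a
unit at $\eta$ then $\lambda_z(D+\dv u)=\lambda_z(D)-\ord_z(u|_C)$, so adding
$\dv u$ does not change $\ip DC$. Since $C$ is admissible, every divisor has a
positive multiple linearly equivalent to a divisor of the kind just considered.
The definition therefore extends to all divisors. It depends only on the
$\Q$-linear equivalence class, and it satisfies
\begin{equation}\label{eq:super}
\ip{D+D'}C\geq\ip DC+\ip{D'}C,\qquad \ip{tD}C=t\ip DC\quad(t\in\Q,\ t\geq0).
\end{equation}

This is a version for curves of the pullback of Weil divisors studied by de
Fernex and Hacon \cite{dfh} and by Boucksom, de Fernex and Favre \cite{bdff}.
Part (d) of the next lemma corresponds to the compatibility with finite maps in
\cite{bdff}, and the proof of (c) is the usual proof of Izumi's inequality
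\cite{izumi}.

\begin{lem}\label{lem:int}
Let $C$ be an admissible curve and $D$ a divisor. \\
(a) If $C$ does not meet $\Supp D$ then $\ip DC=0$. If $D$ is effective and
$C\not\subset\Supp D$ then $\ip DC\geq0$. \\
(b) If $C\not\subset\Sigma$ then $\ip DC$ depends only on the class of $D$ in
$V$. \\
(c) If $D$ is effective, $C\not\subset\Sigma\cup\Supp D$ and $C$ meets
$\Supp D$, then $\ip{-D}C<0$. \\
(d) If $g:Z\to Z$ is finite and $C'$ is an admissible curve which $g$ maps onto
$C$ with degree $c$, then $\ip{g^*D}{C'}=c\ip DC$.
\end{lem}
\begin{proof}
(a) The first assertion is clear. The second holds because $1$ is a section of
$\cO_Z(D)$.

(b) By (\ref{eq:super}) it is enough to show that $\ip DC\geq0$ whenever
$D=\pi_*L$ with $L$ numerically trivial. Let $H$ be ample on $\tilde Z$. For
each $j\geq1$ the divisor $jL+H$ is ample, so it is $\Q$-linearly equivalent to
an effective divisor not containing the strict transform of $C$. By (a) we get
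$\ip{jD+\pi_*H}C\geq0$. Hence $j\ip DC\geq\ip{-\pi_*H}C$ for all $j$, and
$\ip DC\geq 0$.

(c) We may assume that $D$ has integer coefficients. All the $\lambda_z(-D)$
are nonnegative, so we need only find one which is positive. Let $x$ be a point
of $C$ on a component $G$ of $D$. After blowing up $\tilde Z$ over $x$ we may
assume that $\pi^{-1}(x)$ is a union of prime divisors $E_1,\ldots,E_r$. This
union is connected since $Z$ is normal. Let $\tilde G$ be the strict transform
of $G$, let $H$ be ample on $\tilde Z$ and put $\gamma_i=E_i\cdot H^{d-2}$.

Let $s\in\cO_Z(-mD)_x$ be nonzero and let $a_i\geq0$ be its order along $E_i$.
The divisor of $s$ on $\tilde Z$ is effective near $\pi^{-1}(x)$, contains
$m\tilde G$, and has degree zero on $\gamma_i$. Therefore
\[
a_i(-E_i\cdot\gamma_i)\ \geq\ m\,\tilde G\cdot\gamma_i+
\sum_{j\neq i}a_j\,E_j\cdot\gamma_i .
\]
The intersection numbers on the right are nonnegative, and each is positive if
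the divisor concerned meets $E_i$. Now $\tilde G$ meets some $E_i$, so by
connectedness there is an $\epsilon>0$, independent of $s$ and $m$, such that
$a_i\geq\epsilon m$ for all $i$. The map $\tilde C\to Z$ lifts to $\tilde Z$,
and the lift sends a point $z$ over $x$ into some $E_i$. Thus
$\ord_z(s|_C)\geq a_i\geq\epsilon m$, and $\lambda_z(-D)\geq\epsilon$.

(d) We may assume that $D$ has integer coefficients and that
$C\not\subset\Supp D$. Let $z'\in\tilde C'$ lie over $z\in\tilde C$ with
ramification index $e$, and let $x'$ and $x$ be the images of $z'$ and $z$ in
$Z$. It suffices to prove that $\lambda_{z'}(g^*D)=e\lambda_z(D)$. Pulling back
sections gives the inequality $\leq$.

For the converse let $s\in\cO_Z(mg^*D)_{x'}$. After multiplying by a unit at
$x'$, we may assume that $s$ is a section of $\cO_Z(mg^*D)$ in a neighbourhood
of the whole fibre $g^{-1}(x)$. Let $T^\delta+b_1T^{\delta-1}+\cdots+b_\delta$
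be the characteristic polynomial of $s$ for the extension of function fields
given by $g$. Checking valuations along the prime divisors through $x$ shows
that $b_i\in\cO_Z(imD)_x$. Restricting to $C'$ the equation satisfied by $s$,
we find that
\[
\ord_{z'}(s|_{C'})\ \geq\ \min_i\frac{e\ord_z(b_i|_C)}{i}\ \geq\
em\lambda_z(D).\qedhere
\]
\end{proof}

The next lemma is standard for projective schemes. We need it for proper ones,
so we give a proof.

\begin{lem}\label{lem:finite}
A surjective endomorphism $f$ of a proper $k$-scheme $Z$ is finite.
\end{lem}
\begin{proof}
We use induction on the dimension. The map $f$ permutes the irreducible
components, so it lifts to the normalization of $Z_{\mathrm{red}}$. Also, $f$
is finite as soon as some iterate is. We may therefore assume that $Z$ is a
normal variety, of dimension at least $2$.

Suppose that $f$ contracts a curve $C_0$. Let $W_r$ be the closure of the set
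of points $f^{rj}(C_0)$, $j\geq1$. Choose $r$ with $W_r$ minimal and replace
$f$ by $f^r$, so that all the $W_r$ are now equal to one set $W$. Then
$W\supset f(W)\supset W_2$, so $f(W)=W$. Some iterate $f^r$ preserves each
component of $W$, and then $W_r$ lies in a single component. Hence $W$ is
irreducible.

Choose curves $C_1,C_2,\ldots$ with $f(C_{n+1})=C_n$. The closure $Z'$ of
$\bigcup_{n\geq m}C_n$ is independent of $m$ for large $m$. So $f(Z')=Z'$ and
$C_0\subset Z'$. By the induction hypothesis $Z'=Z$.

Let $V_W\subset V$ be the space of classes of divisors whose support does not
contain $W$, and choose such divisors $D_1,\ldots,D_l$ spanning it. As
$f(W)=W$ we have $f^*V_W\subset V_W$, and equality holds by Lemma \ref{lem:V}.
The complement of an affine open set meeting $W$ has pure codimension one, so
it is a reduced divisor $D$ with class in $V_W$. Choose $n$ such that
$C_n\not\subset\Sigma\cup D$, and $j\geq1$ such that the point $f^j(C_0)$ lies
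on none of the $\Supp D_i$. Then $D\equiv(f^{n+j})^*D'$ for a linear
combination $D'$ of the $D_i$, and the support of $(f^{n+j})^*D'$ does not meet
$C_n$. So $\ip{-D}{C_n}=0$ by Lemma \ref{lem:int}(a) and (b). But the complete
curve $C_n$ must meet $D$, and this contradicts Lemma \ref{lem:int}(c).
\end{proof}

We can now carry out the argument sketched at the start of the section.

\begin{prop}\label{prop:key}
Let $Z$ be a normal proper variety of dimension at least $2$ and $f:Z\to Z$ a
finite morphism. Let $C_0,C_1,\ldots$ be curves with Zariski dense union, such
that $f$ is the identity on $C_0$ and $f(C_{n+1})=C_n$ for all $n$. If a closed
point $y$ lies on every $C_n$, then $f$ is unramified at $y$.
\end{prop}
\begin{proof}
Let $R$ be the ramification divisor of $f$. It is effective, its components are
the prime divisors at whose generic points $f$ is not \'etale, and
$R\sim K_Z-f^*K_Z$. Fix $n$ such that $C_n\not\subset\Sigma\cup\Supp R$, and
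let $c$ be the degree of $f^n:C_n\to C_0$. Let $\eta$ be the generic point of
$C_0$.

Let $A$ and $A'$ be the strict henselizations of $Z$ at the generic points of
$C_0$ and $C_n$, both formed with respect to one algebraic closure of $k(C_n)$.
They are normal local domains, $A'$ is regular, and $f^n$ makes $A'$ a finite
extension of $A$. A Weil divisor on $Z$ becomes principal when pulled back to
$A'$. Taking the norm of an equation for it, we see that a positive multiple of
the divisor is principal over $A$, hence at $\eta$ by faithful flatness. So
$C_0$ is admissible, although it may lie in the singular locus.

\smallskip
\emph{Step 1: $y\notin\Supp R$.} Put $\mu(D)=\ip D{C_0}$. Lemma
\ref{lem:int}(d) gives
\[
\mu(f^*D)=\mu(D),\qquad \ip{(f^n)^*D}{C_n}=c\,\mu(D).
\]
By the second equation, Lemma \ref{lem:V} and Lemma \ref{lem:int}(b), $\mu$ is
a function on $V$. The two equations together show that
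\begin{equation}\label{eq:prop}
\ip D{C_n}=c\,\mu(D)
\end{equation}
for every class $D$ in the image of $(f^n)^*$, that is, for all $D\in V$. In
particular $\mu(R)\geq0$, by Lemma \ref{lem:int}(a).

By (\ref{eq:super}), the formula $\|D\|=\max\{-\mu(D),-\mu(-D)\}$ defines a
seminorm on $V$. It is invariant under $f^*$ and extends by continuity to
$V\otimes\mathbf R$. The sequence $(f^i)^*K_Z$ is bounded for this seminorm and
$V$ has finite dimension, so given $\epsilon>0$ two of its terms are within
$\epsilon$ of each other. By invariance, $\|(f^m)^*K_Z-K_Z\|<\epsilon$ for some
$m\geq1$. Now
\[
-R\equiv\bigl((f^m)^*K_Z-K_Z\bigr)+\sum_{i=1}^{m-1}(f^i)^*R ,
\]
so (\ref{eq:super}) gives $\mu(-R)\geq-\epsilon+(m-1)\mu(R)\geq-\epsilon$. Thus
$\mu(-R)\geq0$. By (\ref{eq:prop}) and Lemma \ref{lem:int}(c), the curve $C_n$
does not meet $\Supp R$. Since $y\in C_n$, the claim follows.

\smallskip
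\emph{Step 2: $f$ is \'etale at $\eta$.} As $f(y)=y$, Step 1 shows that every
iterate of $f$ is \'etale at the generic point of every prime divisor through
$y$. The map $f$ fixes $\eta$ and acts trivially on its residue field, so it
induces a finite injective endomorphism $\phi$ of $A$, of degree $e$ say. Both
$C_0$ and $C_n$ contain $y$, so the extensions $A\to A'$ and $\phi^j:A\to A$
are \'etale in codimension one.

Let $A\to A''$ be any finite extension of normal domains which is \'etale in
codimension one. The normalization of $A'$ in a compositum of the quotient
fields of $A'$ and $A''$ is \'etale over $A'$ in codimension one. Since $A'$ is
regular, it is \'etale over $A'$ by purity of the branch locus
\cite[X, 3.1]{sga1}. Since $A'$ is strictly henselian, it equals $A'$. Hence
$[A'':A]\leq[A':A]$. Applying this to $\phi^j$ gives $e^j\leq[A':A]$ for all
$j$. So $e=1$, and $\phi$ is an isomorphism because $A$ is normal.

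\smallskip
\emph{Step 3: from $\eta$ to $y$.} Let $\fm_\eta$ be the maximal ideal of
$\cO_{Z,\eta}$. By Step 2, for each $j\geq0$ the map $f^*$ induces a
$k(C_0)$-linear automorphism $\phi_j$ of $\fm_\eta^j/\fm_\eta^{j+1}$. For a
closed point $x\in C_0$ let $\fp_x^{(j)}=\cO_{Z,x}\cap\fm_\eta^j$ be the
$j$-th symbolic power of the ideal $\fp_x$ of $C_0$. Then
$\fp_x^{(j)}/\fp_x^{(j+1)}$ is a finitely generated $\cO_{C_0,x}$-submodule of
$\fm_\eta^j/\fm_\eta^{j+1}$ which spans that space. It is stable under $\phi_j$
since $f(x)=x$. So the coefficients of the characteristic polynomial of
$\phi_j$ are integral over $\cO_{C_0,x}$ for every $x$. As $C_0$ is complete,
they lie in $k$. The Cayley--Hamilton theorem now shows that
$\phi_j^{-1}\in k[\phi_j]$. Hence $\phi_j$ is bijective on
$\fp_y^{(j)}/\fp_y^{(j+1)}$, and $f^*$ is bijective on $\cO_{Z,y}/\fp_y^{(j)}$
for all $j$.

For large $j$ we have $\fp_y^{(j)}\subset\fm_y^2$, by the following argument of
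Zariski. The completion $\widehat{\cO}_{Z,y}$ is a domain because $Z$ is
normal. If $\fP$ is a prime of the completion over $\fp_y$, then
$\fp_y^{(j)}\subset\fP^{(j)}$ and $\bigcap_j\fP^{(j)}=0$. In a complete
noetherian local ring, a decreasing sequence of ideals with zero intersection
is eventually contained in any given power of the maximal ideal (Chevalley's
theorem, \cite[VIII, \S 5, Theorem 13]{zs}). This gives the inclusion. It
follows that $f^*$ is surjective on $\fm_y/\fm_y^2$, so $f$ is unramified at
$y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geom}]
We prove both parts together, by induction on $d=\dim X$. They are clear for
$d=0$.

We first deduce (ii) from (i) in smaller dimensions. By Lemma \ref{lem:finite},
$f$ is finite. If $F$ is not open in $f^{-1}(F)$, then there is a curve
$C_1\subset f^{-1}(F)$ which is not contained in $F$ but passes through a point
$y\in F$. Its image $C_0$ is a curve in $F$. In particular $C_0\neq C_1$ and
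$d\geq2$. Since $X$ is normal and $f(y)=y$, the going down theorem provides
curves $C_2,C_3,\ldots$ through $y$ with $f(C_{n+1})=C_n$.

For $n\geq1$ a general point of $C_n$ lies in $F_n\setminus F_{n-1}$, so (i)
fails for the restriction of $f$ to the closure of $\bigcup C_n$. By induction
this closure is $X$. Proposition \ref{prop:key} now shows that $f$ is
unramified at $y$. The inclusion of $C_0$ is a section of $f^{-1}(C_0)\to C_0$,
and a section of an unramified morphism is an open immersion. So $f^{-1}(C_0)$
coincides with $C_0$ near $y$. This forces $C_1=C_0$, a contradiction.

We now deduce (i) from (ii) in dimensions at most $d$. Choose $r$ such that $f$
maps the reduced closed subscheme $f^r(X)$ onto itself, and let
$\nu:X'\to f^r(X)$ be its normalization. Then $f$ lifts to a surjective
endomorphism $f'$ of $X'$. The fibres of $\nu$ over $F$ have bounded
cardinality, and $f'$ maps each of them to itself. So for a sufficiently
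divisible $N$, the map $g=(f')^N$ preserves each component of $X'$ and sends
$\nu^{-1}(F)$ into the fixed locus $F'$ of $g$. By (ii), $F'$ is open in
$g^{-1}(F')$. Taking inverse images repeatedly, we see that it is open in
$g^{-j}(F')$ for all $j$.

Let $n=r+N+1$ and $U=F_n\setminus F_{n-1}$, and suppose that the closure of $U$
contains a point $y\in F$. Then $y$ lies in the closure of $f^r(U)$. Since
$\nu$ is closed and surjective, some $y'\in\nu^{-1}(y)$ lies in the closure of
$\nu^{-1}(f^r(U))$. Hence the point $g(y')\in F'$ lies in the closure of
$U'=g(\nu^{-1}(f^r(U)))$. We have $U'\subset g^{-n}(F')$, and $F'$ is open in
this set, so $U'$ meets $F'$. Therefore $f^{r+N}(u)$ is periodic for some
$u\in U$. A periodic point whose orbit reaches $F$ is fixed, so
$u\in F_{n-1}$. This contradicts the definition of $U$.
\end{proof}

\begin{rem}
Theorem \ref{thm:geom} is false in characteristic $p$. Let $X$ be an abelian
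scheme over a smooth complete curve, with ordinary generic fibre and at least
one non-ordinary fibre. Such families exist in relative dimension $2$, since
the boundary of the Satake compactification has codimension $2$. Let $f$ be
multiplication by $p$. The specialization map on geometric $p$-torsion points
at a non-ordinary fibre is a homomorphism to a smaller group. So some other
component of $\ker f$ meets the zero section, and that component is not
contained in $F$.
\end{rem}

Our method therefore leaves the following open. It contains the question on
periods raised in \cite{fak}.

\begin{ques}
Does Theorem \ref{thm:main} hold for finitely generated fields of positive
characteristic?
\end{ques}

\end{document}
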